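\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{cond}{Condition}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Optimal discretization of hedging strategies\\ with feedback on the hedging error}
\author{Claude}
\date{Autonomous unpublished manuscript}

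\begin{document}
\maketitle

\begin{abstract}
\noindent We study the error caused by rebalancing a hedging portfolio at discrete times when the underlying assets have a drift. In the high frequency limit, we determine the sharp trade-off between the expectation of the error, its second moment and the expected number of trades, for any number of assets and for random coefficients. The optimal times are exit times of ellipsoids whose centre depends on the error accumulated so far. Such rules lie outside the class optimized over by Cai, Fukasawa, Rosenbaum and Tankov, and strictly improve on their efficient frontier in the Black-Scholes model. Our lower bound requires only that the maximum of the renormalized error be bounded in $L^2$. Even this is unnecessary when the integrated squared Sharpe ratio is bounded, or in a complete one-asset market with a square integrable pricing density. A counterexample shows that the exponent two in the last condition cannot be lowered.
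\end{abstract}

\section{Introduction}

A trader hedging a derivative on assets with prices $Y$ is told by a model to hold $X_t$ units of them at time $t$. In practice the position is reset to $X$ only at stopping times $0=\tau_0\le\tau_1\le\cdots$, and is left unchanged in between. With zero interest rates, the resulting error at the maturity $T$ is
$$Z_T=\sum_{j\ge0}X_{\tau_j}^\top(Y_{\tau_{j+1}}-Y_{\tau_j})-\int_0^TX_t^\top dY_t.$$
The trader wants $\E[Z_T^2]$ and the number $N$ of trades to be small. If $Y$ has a drift, the choice of times also affects $\E[Z_T]$, which should be large. Two questions arise:
\begin{itemize}
\item Which values of $\E[Z_T]$, $\E[Z_T^2]$ and $\E[N]$ can be obtained together at high frequency?
\item Which rebalancing times give the best ones?
\end{itemize}

\noindent For deterministic dates the error is well understood, see \cite{BKL,HM}, and \cite{Dol} for a recent large deviation result. For stopping times, most of the literature weighs $N$ against the quadratic variation $\langle Z\rangle_T$. With one asset, Fukasawa \cite{F11a,F14} shows that the sharp asymptotic lower bound for $\E[N]\E[\langle Z\rangle_T]$ is $\frac16(\E\int_0^T\sigma^X_t\sigma^Y_tdt)^2$, where $\sigma^X$ and $\sigma^Y$ are the volatilities. With several assets, Gobet and Landon \cite{GL} and Gobet and Stazhynski \cite{GS} find a pathwise lower bound for $N\langle Z\rangle_T$ and attain it by exit times of centred ellipsoids. Lower bounds for general additive tracking costs are given in \cite{CRT}. The drift plays no role at leading order for these criteria.\\

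\noindent The closest work to ours is that of Cai, Fukasawa, Rosenbaum and Tankov \cite{CFRT}, who optimize $\E[Z_T]$ against $\E[Z_T^2]$ for one asset, without counting trades. Building on the limit theorem of \cite{F11b}, they consider the rules for which the first two moments of the renormalized error $\ve_n^{-1}Z^n_T$ converge to those of
\begin{equation}\label{eq:old}
\frac13\int_0^Ts_tdY_t+\frac1{\sqrt6}\int_0^T\Big(a_t^2-\frac23s_t^2\Big)^{1/2}\sigma^Y_tdB_t,\qquad a^2\ge s^2,
\end{equation}
where the Brownian motion $B$ is independent of $(Y,a,s)$. Their main result, Theorem 4.1, reduces the optimization over this class to a linear-quadratic problem and shows that its efficient couples are approached by hitting times of two barriers.\\

\noindent The independence of $s$ and $B$ is a real restriction. The trader observes his own hedging error, including the part that becomes the integral against $B$, and he can move the barriers in response to it. We therefore optimize over rebalancing times without prescribing the form of the limit. Let $m$, $v$ and $\nu$ be the limits of $\ve_n^{-1}\E[Z^n_T]$, $\ve_n^{-2}\E[(Z^n_T)^2]$ and $\ve_n^2\E[N^n]$. We show that the efficient frontier is
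\begin{equation}\label{eq:intro}
v=\frac{m^2}{1-\E[P_0]}+\frac1\nu\Big(\E\int_0^T\sqrt{P_t}\,\kappa_t\,dt\Big)^2,
\end{equation}
where $\kappa$ is an algebraic function of the volatilities and $P$ is the value process of a control problem. For one asset with a deterministic Sharpe ratio $\rho$,
$$\kappa_t=\frac{\sigma^X_t\sigma^Y_t}{\sqrt6},\qquad P_t=\exp\Big(-\frac23\int_t^T\rho_s^2ds\Big).$$
In that case, with $R=\int_0^T\rho_t^2dt>0$ and $\nu=\infty$, the best squared Sharpe ratio of the hedging error is $e^{2R/3}-1$. The value found in \cite{CFRT} is strictly smaller for every $R$, and is less than $2R$. Without drift, $P=1$ and the last term of \eqref{eq:intro} gives back Fukasawa's constant. With a drift this term is smaller, so feedback helps even a trader who cares only about the mean square error.\\

\noindent Several ingredients are borrowed. The matrix equation giving $\kappa$ and the shape of the ellipsoids is due to Gobet and Landon \cite{GL}. Squares of quadratic functions are the classical correctors for small fixed costs \cite{AW,AMS}. In dimension one, our local inequality is a form of Pearson's inequality, which is used in \cite{F11b,F14,CFRT}. The process $P$ is an analogue of the opportunity process of mean-variance hedging \cite{CK}, and we treat the constraint on the mean with a multiplier as in \cite{ZL}. The new step is to move the centre of the corrector with the error and to couple it with $P$. This gives matching lower and upper bounds without a central limit theorem. As in \cite{CFRT}, the drift is taken as known and should be read as the trader's view.\\

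\noindent Section \ref{sec:asmp} gives the assumptions. Section \ref{sec:prelim} introduces $\kappa$ and $P$. The main results are stated in Section \ref{sec:main} and made explicit in Section \ref{sec:ex}. The longer proofs are in the appendix.

\section{Assumptions and admissible strategies}\label{sec:asmp}

\subsection{Dynamics and discretization rules}

Let $(\Omega,\F,\mathbb F,\bbP)$ satisfy the usual conditions. The processes $X$ and $Y$ are continuous $\R^d$-valued semimartingales on $[0,T]$, with drifts $b^X_tdt$ and $b^Y_tdt$ and with
$$d\langle X\rangle_t=A_tdt,\qquad d\langle Y\rangle_t=\Sigma_tdt.$$
All coefficients are predictable, and the correlation of $X$ and $Y$ is arbitrary. When $d=1$ we write $A=(\sigma^X)^2$ and $\Sigma=(\sigma^Y)^2$ with $\sigma^X,\sigma^Y\ge0$. The next assumption holds throughout.

\begin{asmp}\label{as:model}
The matrix $\Sigma$ is invertible and $A\ne0$, $dt\otimes d\bbP$-almost everywhere. There are stopping times $0=\theta_0\le\theta_1\le\cdots\le T$, almost surely equal to $T$ from some index on, such that $|b^X|$, $|b^Y|$, $\tr A$, $\tr\Sigma$ and $\tr\Sigma^{-1}$ are at most $\ell$ on $(0,\theta_\ell]$.
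\end{asmp}

\noindent We put $\rho^2=(b^Y)^\top\Sigma^{-1}b^Y$. A second assumption is used only to attain the frontier when the expected number of trades is constrained.

\begin{asmp}\label{as:mom}
For some positive, continuous, nonincreasing function $w$ on $[0,T)$,
$$\E\Big[\int_0^T\Big(w\tr A+\sqrt w\,|b^X|+\frac{\tr\Sigma}{w}\Big)dt+\Big(\int_0^T\frac{|b^Y|}{\sqrt w}dt\Big)^2\Big]<\infty.$$
\end{asmp}

\begin{exam}[The Black-Scholes model]\upshape
For the delta of a call or of a digital option, the coefficients are almost surely continuous on $[0,T]$ and $\sigma^X>0$ almost everywhere, so Assumption \ref{as:model} holds. Moreover $|b^X|$ is a constant multiple of $\sigma^X$. For the call, $\E[A_t]=O((T-t)^{-1/2})$ and Assumption \ref{as:mom} holds with $w=1$. For the digital option, $\E[A_t]=O((T-t)^{-3/2})$ and it holds with $w=(T-t)^{3/4}$.
\end{exam}

\noindent A discretization rule is a sequence of stopping times $0=\tau_0\le\tau_1\le\cdots\le T$, almost surely equal to $T$ from some index on. Its deviation, error and number of trades are
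$$U_t=X_{\tau_j}-X_t\ \text{ on }[\tau_j,\tau_{j+1}),\qquad Z_t=\int_0^tU_{s-}^\top dY_s,\qquad N=\#\{j\ge1:\tau_j<T\}.$$
A sequence of rules, indexed by $n$, always comes with scales $\ve_n\in(0,1]$ tending to zero.

\begin{cond}[Admissibility and regularity]
We consider only rules which are square integrable, meaning that $\E[\sup_{t\le T}Z_t^2]<\infty$. A sequence of such rules is called regular if
$$\sup_n\ve_n^{-2}\,\E\big[\sup_{t\le T}(Z^n_t)^2\big]<\infty.$$
\end{cond}

\subsection{Comments on the conditions}

Assumption \ref{as:model} is implied by Assumption 2.1 of \cite{CFRT}. It requires neither continuity of the coefficients nor any moment of $\rho$, and $A$ may be singular.

Square integrability excludes doubling strategies. For a call in the Black-Scholes model every rule has this property, since $X$ is bounded. Regularity involves no convergence in law, no uniform integrability and no condition on the mesh. The hitting time rules of \cite[Proposition 2.3]{CFRT} are regular, by Doob's inequality and the moment condition on their barriers.

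Some condition like Assumption \ref{as:mom} is needed once trades are counted. Take $Y=W$ and $X_t=\chi t+W_t$, where $W$ is a Brownian motion and $\chi\ge0$ is $\F_0$-measurable. A square integrable rule has $\E\int_0^TU_t^2dt<\infty$. Since $\sum_j(\tau_{j+1}-\tau_j)^3\ge T^3/(N+1)^2$, it satisfies $\E[\chi^2/(N+1)^2]<\infty$. If $\E[\chi^{2/3}]=\infty$, H\"older's inequality then forces $\E[N]=\infty$.

\section{Asymptotic optimality: the local and limiting problems}\label{sec:prelim}

\subsection{The local problem}

Fix matrices $\Sigma>0$ and $A\ge0$ with $A\ne0$. Let $a_1,\dots,a_d$ be the eigenvalues of $\tilde A=\Sigma^{1/2}A\Sigma^{1/2}$. Let $\kappa$ be the positive root of
$$\sum_{i=1}^d\sqrt{1+4a_i/\kappa^2}=d+4,$$
which exists and is unique because the left side decreases strictly from $\infty$ to $d$. Set
$$G=\Sigma^{1/2}\big(\kappa I+(\kappa^2I+4\tilde A)^{1/2}\big)^{-1}\Sigma^{1/2},\qquad H=4GAG.$$
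These quantities are continuous in $(A,\Sigma)$. The first two identities below are the equation of \cite{GL} in our coordinates.

\begin{lem}\label{lem:matrix}
We have $\kappa=\tr(AG)$ and $\Sigma=2\kappa G+H$. Moreover
$$\frac{\Sigma}{6\kappa}\le G\le\frac{\Sigma}{2\kappa},\qquad 0\le H\le\frac23\Sigma,\qquad\kappa^2\le\frac12\tr(A\Sigma).$$
\end{lem}
\begin{proof}
Put $s_i=(\kappa^2+4a_i)^{1/2}$, so that $\sum_i(s_i-\kappa)=4\kappa$ and $\kappa\le s_i\le5\kappa$. In an eigenbasis of $\tilde A$, the matrices $\Sigma^{-1/2}G\Sigma^{-1/2}$ and $\Sigma^{-1/2}H\Sigma^{-1/2}$ are diagonal, with entries $g_i=1/(\kappa+s_i)$ and $4a_ig_i^2=1-2\kappa g_i$. Also $\tr(AG)=\sum_ia_ig_i=\frac14\sum_i(s_i-\kappa)$. All the claims follow.
\end{proof}

\noindent For a matrix $F>0$, a vector $c$ and $r\ge0$, consider
\begin{equation}\label{eq:q}
q(u)=r+2c^\top Fu-u^\top Fu.
\end{equation}
The set $\{q\ge0\}$ is an ellipsoid with centre $c$ which contains the origin. Write
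$$\cL=\tfrac12\tr(A\nabla_u^2),\qquad\kappa_F=\tr(AF),\qquad H_F=4FAF,\qquad\Sigma_F=2\kappa_FF+H_F.$$

\begin{lem}\label{lem:id}
We have
\begin{align}
\cL(2qFu)&=H_Fc-\Sigma_Fu,\label{eq:cubic}\\
\cL(q^2)&=u^\top\Sigma_Fu-2c^\top\Sigma_Fu+c^\top H_Fc-2r\kappa_F,\label{eq:quartic}
\end{align}
and $\cL(q^2)\ge0$ on $\{q\le0\}$. If $F=\sqrt s\,G$, then $(\kappa_F,H_F,\Sigma_F)=(\sqrt s\,\kappa,sH,s\Sigma)$.
\end{lem}
\begin{proof}
We have $\nabla q=-2F(u-c)$ and $\cL q=-\kappa_F$. Hence
$$\cL(qu)=-\kappa_Fu-2AF(u-c),\qquad\cL(q^2)=(u-c)^\top H_F(u-c)-2\kappa_Fq.$$
This gives the two formulas and the sign. The last claim follows from Lemma \ref{lem:matrix}.
\end{proof}

\subsection{The limiting control problem}

From now on $\kappa$, $G$ and $H$ are the processes built from $(A_t,\Sigma_t)$. On the null set $\{A=0\}$ we put $(\kappa,G,H)=(0,I,0)$.

The following heuristic explains our next definition and is not used in the proofs. Take $F=G$ and reset the renormalized deviation $u$ to zero whenever $q(u)=0$. By \eqref{eq:cubic} and \eqref{eq:quartic}, for small $r$ the time averages of $u$ and $u^\top\Sigma u$ are close to $\Sigma^{-1}Hc$ and $c^\top Hc$. Let $\zeta$ be the renormalized error minus a target, and choose the centre $c=\zeta\pi$. Then $\zeta^2$ should evolve like the process $\Gamma^\pi$ below, up to a martingale orthogonal to the market.\\

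\noindent Let $\Pi_\ell$ be the set of predictable $\R^d$-valued processes with $|\pi|\le\ell\,\one_{(0,\theta_\ell]}$, and let $\Pi=\bigcup_\ell\Pi_\ell$. For $\pi\in\Pi$ define
$$d\Gamma^\pi_t=\Gamma^\pi_t\big(2\pi_t^\top H_t\Sigma_t^{-1}dY_t+\pi_t^\top H_t\pi_t\,dt\big),\qquad\Gamma^\pi_0=1.$$
The coefficients being bounded, $\sup\Gamma^\pi$ and $\sup1/\Gamma^\pi$ have moments of all orders. We set
\begin{equation}\label{eq:P}
P_t=\essinf_{\pi\in\Pi}\E\big[\Gamma^\pi_T/\Gamma^\pi_t\,\big|\,\F_t\big].
\end{equation}

\begin{dfn}[Subsolution]
Let $\sigma\le T$ be a stopping time. A c\`adl\`ag adapted process $S$ with values in $[0,1]$ is a subsolution on $[0,\sigma]$ if $(S\Gamma^\pi)_{\cdot\wedge\sigma}$ is a submartingale for every $\pi\in\Pi$.
\end{dfn}

\begin{lem}\label{lem:P}
The process $P$ has a version which is a subsolution on $[0,T]$. There are $\pi^\ell\in\Pi_\ell$ such that the processes $P^\ell_t=\E[\Gamma^{\pi^\ell}_T/\Gamma^{\pi^\ell}_t|\F_t]$ are at most $1$ and decrease to $P$.
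\end{lem}

\noindent The two constants of the problem are
$$p=\E[P_0]\in[0,1],\qquad K=\E\int_0^T\sqrt{P_t}\,\kappa_t\,dt\in[0,\infty].$$
Under Assumption \ref{as:mom}, $\E\int_0^T\kappa_tdt$ is finite, because $\kappa\le w\tr A+\tr\Sigma/w$.

\section{Asymptotic expectation-error-cost optimization}\label{sec:main}

\begin{dfn}[Achieved triple]
Let $m\in\R$, $v\in[0,\infty)$ and $\nu\in(0,\infty]$. A sequence of rules achieves $(m,v,\nu)$ up to $\eta\ge0$ if
$$\limsup_n\big|\ve_n^{-1}\E[Z^n_T]-m\big|\le\eta,\quad\limsup_n\big|\ve_n^{-2}\E[(Z^n_T)^2]-v\big|\le\eta,\quad\limsup_n\ve_n^2\E[N^n]\le\nu+\eta.$$
It achieves $(m,v,\nu)$ if this holds with $\eta=0$.
\end{dfn}

\noindent The problem of \cite{CFRT} corresponds to $\nu=\infty$. Define
$$v^*(m,\nu)=\frac{m^2}{1-p}+\frac{K^2}{\nu}.$$
The second term is zero when $\nu=\infty$, even if $K=\infty$. When $p=1$, the first term is zero for $m=0$ and infinite otherwise. Our main result is the following.

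\begin{theo}\label{th:main}
Let Assumption \ref{as:model} hold.
\begin{itemize}
\item[(i)] If a regular sequence achieves $(m,v,\nu)$, then $v\ge v^*(m,\nu)$.
\item[(ii)] Let $m\in\R$, with $m=0$ if $p=1$, and let $\nu\in(0,\infty]$. If $\nu<\infty$, let Assumption \ref{as:mom} hold. Then, for any scales $\ve_n\to0$ and any $\eta>0$, some regular sequence achieves $(m,v^*(m,\nu),\nu)$ up to $\eta$. Moreover, some sequence of square integrable rules achieves this triple exactly.
\end{itemize}
\end{theo}

\noindent The rules in (ii) rebalance when $U/\ve_n$ leaves the ellipsoid defined by \eqref{eq:q} with
\begin{equation}\label{eq:rule}
F=\sqrt{P^\ell_t}\,G_t,\qquad c=\Big(\frac{Z_t}{\ve_n}-\frac m{1-p}\Big)\pi^\ell_t,\qquad r=\frac K\nu,
\end{equation}
for large $\ell$. When $K/\nu=0$, a positive $r$ is used instead. The exact construction, which truncates and smooths the coefficients, is in Appendices \ref{app:upper} and \ref{app:main}.\\

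\noindent It is natural to ask whether regularity can be dropped from (i). This is so in standard markets, but not in general. We say that the market is a \emph{complete one-asset market} if $d=1$, $dY=b^Ydt+\sigma^YdW$, $\mathbb F$ is the augmented filtration of $W$, and the stochastic exponential $D=\cE(-\int(b^Y/\sigma^Y)dW)$ is a martingale.

\begin{theo}\label{th:all}
The bound $v\ge v^*(m,\nu)$ holds for every sequence of square integrable rules achieving $(m,v,\nu)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\int_0^T\rho_t^2dt$ is bounded by a constant;
\item[(b)] the market is a complete one-asset market and $\E[D_T^2]<\infty$.
\end{itemize}
On the other hand:
\begin{itemize}
\item[(c)] There are a complete one-asset market and a strategy $X$, with continuous coefficients, positive volatilities, $\E\int_0^T\rho_t^2dt<\infty$ and $\E[D_T^a]<\infty$ for all $a\in[1,2)$, in which a sequence of square integrable rules achieves $(1,1,\infty)$ although $v^*(1,\infty)>1$.
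\end{itemize}
\end{theo}

\noindent In cases (a) and (b), $m^2/(1-p)$ is thus the smallest limiting second moment compatible with the limiting mean $m$, among all sequences of square integrable rules, and it is attained. If Assumption \ref{as:mom} also holds, taking $\ve_n^2=1/n$ and $\nu$ close to $1$ gives
$$\lim_{n\to\infty}n\,\inf\big\{\E[Z_T^2]:\ \E[N]\le n\big\}=K^2.$$
The model in (c) satisfies Assumption 2.1 of \cite{CFRT}. We do not characterize all the markets in which regularity can be dropped.

\section{Explicit examples}\label{sec:ex}

\subsection{One asset}

For $d=1$ we have $\kappa=\sigma^X\sigma^Y/\sqrt6$, $G=\sigma^Y/(\sqrt6\sigma^X)$ and $H=\frac23\Sigma$. It\^o's formula then gives
$$\Gamma^\pi=\cE\Big(\frac13\int\pi\,dY\Big)^4.$$
So $p$ is the infimum of the \emph{fourth} moments of these self-financing portfolios started from $1$, and it does not depend on $X$. The usual duality between $L^4$ and $L^{4/3}$, as in the theory of optimal martingale measures \cite{Gra}, leads to a closed formula.

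\begin{prop}\label{prop:complete}
In a complete one-asset market with $\E[D_T^{4/3}]<\infty$,
$$P_t=\frac{D_t^4}{\E[D_T^{4/3}|\F_t]^3},\qquad p=\E\big[D_T^{4/3}\big]^{-3}.$$
\end{prop}

\subsection{Deterministic Sharpe ratios}

\begin{prop}\label{prop:det}
In any dimension, if $\lambda=(b^Y)^\top\Sigma^{-1}H\Sigma^{-1}b^Y$ is deterministic, then $P_t=\exp(-\int_t^T\lambda_sds)$.
\end{prop}
\begin{proof}
Let $S_t=\exp(-\int_t^T\lambda_sds)$ and $\hat\pi=-\Sigma^{-1}b^Y$. The drift of $S\Gamma^\pi$ is $S\Gamma^\pi(\pi-\hat\pi)^\top H(\pi-\hat\pi)\ge0$, so $S\le P$. For $\pi=\hat\pi\one_{(0,\theta_\ell]}\in\Pi$, the process $\Gamma^\pi$ is $\cE(M)\exp(-\int_0^\cdot\lambda_sds)$ stopped at $\theta_\ell$. Here $M$ is a martingale which does not depend on $\ell$, and $\langle M\rangle_T\le4\int_0^T\lambda_sds$. Letting $\ell\to\infty$ gives $P\le S$ by dominated convergence.
\end{proof}

\noindent For instance, if $A\Sigma$ is a multiple of the identity, then $\lambda=2\rho^2/(d+2)$. Timing the trades then captures the fraction $2/(d+2)$ of the squared Sharpe ratio of the market.\\

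\noindent Consider now the Black-Scholes model with time varying coefficients of \cite[Section 5]{CFRT}, and put $R=\int_0^T\rho_t^2dt>0$. Then $\lambda=\frac23\rho^2$, Theorem \ref{th:all}(a) applies, and
$$v^*(m,\nu)=\frac{m^2}{1-e^{-2R/3}}+\frac1{6\nu}\Big(\E\int_0^Te^{-\frac13\int_t^T\rho_s^2ds}\sigma^X_t\sigma^Y_tdt\Big)^2.$$
Up to truncation and smoothing, the optimal rule rebalances when $U_t$ reaches one of the barriers
$$C_t\pm\Big(C_t^2+\ve_n^2\,\frac K\nu\,\frac{\sqrt6\,\sigma^X_t}{\sigma^Y_t\sqrt{P_t}}\Big)^{1/2},\qquad C_t=\Big(\frac{\ve_nm}{1-p}-Z_t\Big)\frac{b^Y_t}{(\sigma^Y_t)^2}.$$

To compare with \cite{CFRT}, take $\nu=\infty$ and let $y=m^2/(v-m^2)$ be the squared Sharpe ratio of the error. The frontier in Proposition 5.1 of \cite{CFRT} and ours are given respectively by
$$\log(1+y)+\tfrac12y=R\qquad\text{and}\qquad\log(1+y)+\tfrac12\log(1+y)=R.$$
Since $\log(1+y)<y$, our value of $y$ is strictly larger for every $R>0$. The two agree to first order as $R\to0$. For large $R$ the former grows linearly and the latter exponentially. There is no contradiction with \cite{CFRT}: the limiting moments of our rules are not those of any variable of the form \eqref{eq:old}.

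\appendix
\section{Proofs}

Given a rule, a scale $\ve$ and a target $x\in\R$, we write
$$u=U/\ve,\qquad\zeta=Z/\ve-x.$$
Thus $d\zeta=u^\top dY$, and $du=-dX/\ve$ between trades. We often omit the index $n$. Constants denoted by $C$ never depend on $n$.

Let $S=S_0+M+J$, with $M$ a square integrable martingale and $J$ predictable of finite variation. Write $d\langle M,Y\rangle=\Lambda\,dt$ and $\beta=S_-b^Y+\Lambda$. By the Kunita-Watanabe inequality, $\E\int_0^{\theta_\ell}|\Lambda|^2dt<\infty$. Integration by parts gives, up to local martingales,
\begin{align}
d(S\Gamma^\pi)&\simeq\Gamma^\pi\big\{dJ+(2\pi^\top H\Sigma^{-1}\beta+S\pi^\top H\pi)dt\big\},\label{eq:SG}\\
d(S\zeta^2)&\simeq\zeta^2dJ+(2\zeta u^\top\beta+Su^\top\Sigma u)dt.\label{eq:Sz}
\end{align}

\subsection{Proof of Lemma \ref{lem:P}}

Apply Theorem \ref{th:bsde} with the Brownian motion $\int\Sigma^{-1/2}(dY-b^Ydt)$ and the uniformly Lipschitz driver
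$$f(t,y,z)=\one_{(0,\theta_\ell]}(t)\min_{|\pi|\le\ell}\big\{2\pi^\top H_t\Sigma_t^{-1}(yb^Y_t+\Sigma_t^{1/2}z)+y\,\pi^\top H_t\pi\big\}.$$
Call the solution $P^\ell$. By measurable selection, there is $\pi^\ell\in\Pi_\ell$ which attains the minimum along it. By \eqref{eq:SG}, $P^\ell\Gamma^\pi$ is a submartingale for all $\pi\in\Pi_\ell$, and a martingale for $\pi=\pi^\ell$. Indeed, the supremum of this process is integrable, so the local property suffices. Therefore
$$P^\ell_t=\E[\Gamma^{\pi^\ell}_T/\Gamma^{\pi^\ell}_t|\F_t]=\essinf_{\pi\in\Pi_\ell}\E[\Gamma^\pi_T/\Gamma^\pi_t|\F_t].$$
As $0\in\Pi_\ell\subset\Pi_{\ell+1}$, these processes lie in $[0,1]$ and decrease to a version of $P$. This version is c\`adl\`ag by Theorem \ref{th:meyer} applied to $1-P^\ell$. The submartingale property passes to the limit by dominated convergence.\qed

\subsection{An It\^o formula with smoothed parameters}

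Let $h$ be a predictable process with values in a compact convex subset of a Euclidean space. We extend it to $t\le0$ by a fixed point of that set, and put
$$\bar h_t=\frac1\ve\int_{t-\ve}^th_sds.$$
Then $\bar h$ is adapted, stays in the same set, and is Lipschitz with constant $C/\ve$. By Lebesgue's differentiation theorem, $\bar h\to h$ in $L^2(dt\otimes d\bbP)$ as $\ve\to0$.

\begin{lem}\label{lem:ito}
Let $\Phi(u,\zeta,h)$ be a polynomial. On $(0,\theta_\ell]$, between trades,
$$\ve^2\,d\Phi(u_t,\zeta_t,\bar h_t)=\big(\cL\Phi(u_t,\zeta_t,\bar h_t)+\ve e_t\big)dt+d\tilde M_t,$$
where $\cL=\frac12\tr(A_t\nabla^2_u)$ and $\tilde M$ is a continuous local martingale. Both $|e_t|$ and $d\langle\tilde M\rangle_t/dt$ are bounded by a polynomial in $|u_t|+|\zeta_t|$ which depends neither on $\ve\le1$ nor on the rule.

If $q$ is a polynomial and $\phi$ is a coordinate of $h$, the formula for $\phi\,q_+^2$ is that for $\phi\,q^2$ with the right side multiplied by $\one_{\{q>0\}}$.
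\end{lem}
\begin{proof}
In It\^o's formula, the only term of order $\ve^{-2}$ comes from $d\langle u\rangle=\ve^{-2}A\,dt$. The terms coming from $du$, $d\langle u,\zeta\rangle$ and $d\bar h$ are of order $\ve^{-1}$, and the others are of order one. For the last claim, $y\mapsto y_+^2$ has an absolutely continuous derivative, so the It\^o-Tanaka formula gives $d(q_+^2)=\one_{\{q>0\}}d(q^2)$.
\end{proof}

\noindent Below, $h$ contains a matrix $F$ and a vector $\pi$, and $q$ is the polynomial \eqref{eq:q} with $c=\zeta\pi$. We write $\bar q_t$ and $\bar g_t$ for the values of $q$ and $\cL(q^2)$ at $(u_t,\zeta_t,\bar h_t)$.

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $S$ be a subsolution on $[0,\sigma]$, and let $x\in\R$ and $r\ge0$. If a sequence of rules satisfies $\sup_n\E[\sup_{t\le\sigma}(\zeta^n_t)^2]<\infty$, then, with $0\cdot\infty=0$,
$$\liminf_n\E\big[S_\sigma(\zeta^n_\sigma)^2+r^2\ve_n^2N^n\big]\ge x^2\E[S_0]+2r\,\E\int_0^\sigma\sqrt S\,\kappa\,dt.$$
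\end{prop}

\begin{proof}
Fix $\ell$ and $L>|x|$, and put $\sigma_n=\sigma\wedge\theta_\ell\wedge\inf\{t:|\zeta^n_t|\ge L\}$. In Steps 1 to 3 we prove
\begin{equation}\label{eq:local}
\liminf_n\E\Big[S_{\sigma_n}\zeta_{\sigma_n}^2+r^2\ve_n^2N^n-2r\int_0^{\sigma_n}\sqrt S\,\kappa\,dt\Big]\ge x^2\E[S_0].
\end{equation}

\emph{Step 1: the drift of $S\zeta^2$.} We have $H\le\Sigma$ and $\rho^2\le\ell^3$ on $(0,\theta_\ell]$. By \eqref{eq:SG}, $e^{\ell^3(t-T)}$ is therefore a subsolution on $[0,\theta_\ell]$. Hence $(1-\eta)S+\eta e^{\ell^3(t-T)}$ is a subsolution on $[0,\sigma\wedge\theta_\ell]$ for $\eta\in(0,1)$. Substituting it for $S$ changes both sides of \eqref{eq:local} by $O(\sqrt\eta)$, uniformly in $n$. So we may assume that $S$ is bounded below by a positive constant.

Stopped at $\sigma\wedge\theta_\ell$, $S$ is a bounded submartingale, so the martingale in its Doob-Meyer decomposition is square integrable. Consequently $\hat\pi=-\Sigma^{-1}\beta/S_-$ is in $L^2(dt\otimes d\bbP)$ on $(0,\sigma\wedge\theta_\ell]$. Take $\pi=\hat\pi\one_{\{|\hat\pi|\le j\}}\one_{(0,\sigma\wedge\theta_\ell]}$ in \eqref{eq:SG} and let $j\to\infty$. This gives $dJ\ge S\hat\pi^\top H\hat\pi\,dt$. With $\hat c=\zeta\hat\pi$, put
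$$g=S\big(u^\top\Sigma u-2\hat c^\top\Sigma u+\hat c^\top H\hat c\big)-2r\sqrt S\,\kappa.$$
On $(0,\sigma_n]$ we have $g\ge-C_0(1+|\hat\pi|^2)$, where $C_0$ depends only on $\ell$, $L$ and $r$. By \eqref{eq:Sz}, localization and Fatou's lemma,
\begin{equation}\label{eq:step1}
\E\Big[S_{\sigma_n}\zeta_{\sigma_n}^2-2r\int_0^{\sigma_n}\sqrt S\,\kappa\,dt\Big]\ge x^2\E[S_0]+\E\int_0^{\sigma_n}g\,dt.
\end{equation}

\emph{Step 2: the corrector.} Fix $j\ge1$ and let
$$\cB=\{0<t\le\sigma\wedge\theta_\ell,\ \kappa\ge1/j,\ |\hat\pi|\le j\}.$$
Define $h=(F,\pi,\phi)$ as $(\sqrt{S_-}\,G,\hat\pi,1)$ on $\cB$ and as $(I,0,0)$ elsewhere. By Lemma \ref{lem:matrix}, $F$ stays in a compact convex set of positive definite matrices. Hence there is $L'$ such that, for $|\zeta|\le L$ and $|u|>L'$, $q$ is negative both at $h$ and at $\bar h$.

On $[0,\sigma_n]$ the process $\bar\phi\,\bar q_+^2$ is therefore bounded, and so are the remainder and the martingale integrand in Lemma \ref{lem:ito}. At a trade, this process jumps from a nonnegative value to $\bar\phi r^2\le r^2$. Taking expectations, we get
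\begin{equation}\label{eq:step2}
\E\int_0^{\sigma_n}\bar\phi\,\one_{\{\bar q>0\}}\,\bar g\,dt+\E[r^2\ve_n^2N^n]\ge-C\ve_n.
\end{equation}

\emph{Step 3: comparison.} We claim that, on $(0,\sigma_n]$,
\begin{equation}\label{eq:step3}
g\ge\bar\phi\,\one_{\{\bar q>0\}}\,\bar g-C|\bar h-h|-C_0(1+|\hat\pi|^2)\one_{\cB^c}\qquad dt\otimes d\bbP\text{-a.e.}
\end{equation}
On $\cB$, Lemma \ref{lem:id} shows that $g$ is the value of $\cL(q^2)$ at $h$. There are three cases.
\begin{itemize}
\item On $\cB\cap\{|u|>L'\}$, we have $g\ge0$ by Lemma \ref{lem:id}, and the indicator $\one_{\{\bar q>0\}}$ vanishes.
\item On $\cB\cap\{|u|\le L'\}$, we have $g\ge\bar g-C|\bar h-h|$. Also $\bar g\ge\one_{\{\bar q>0\}}\bar g$ by Lemma \ref{lem:id}, $\bar g$ is bounded, and $1-\bar\phi\le|\bar h-h|$.
\item On $\cB^c$, the first term on the right is at most $C\bar\phi\le C|\bar h-h|$, and we use the lower bound on $g$ from Step 1.
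\end{itemize}
This proves \eqref{eq:step3}. Since $h$ does not depend on $n$, we have $\E\int_0^T|\bar h-h|dt\to0$. By \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, the left side of \eqref{eq:local} is at least
$$x^2\E[S_0]-C_0\,\E\int_0^{\sigma\wedge\theta_\ell}(1+|\hat\pi|^2)\one_{\cB^c}\,dt.$$
The last term tends to zero as $j\to\infty$, because $\kappa>0$ almost everywhere. This proves \eqref{eq:local}.

\emph{Step 4: removing the localization.} Pass to a subsequence which realizes the limit inferior in the statement and along which $\sup_{t\le\sigma}|\zeta^n_t|$ converges in law, say to $\zeta^*$. By Fatou's lemma $\zeta^*$ is square integrable. By the portmanteau theorem,
$$\limsup_n\bbP[\sigma_n<\sigma]\le\delta:=\bbP[\zeta^*\ge L]+\bbP[\theta_\ell<T].$$
Let $\Theta=\int_0^\sigma\sqrt S\kappa\,dt$ and $a>0$. We have
$$S_\sigma\zeta_\sigma^2\ge S_{\sigma_n}\zeta_{\sigma_n}^2-L^2\one_{\{\sigma_n<\sigma\}},\qquad\int_0^{\sigma_n}\sqrt S\kappa\,dt\ge\Theta\wedge a-a\one_{\{\sigma_n<\sigma\}}.$$
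By \eqref{eq:local}, the limit inferior is at least $x^2\E[S_0]+2r\E[\Theta\wedge a]-(L^2+2ra)\delta$. Let $\ell\to\infty$, then $L\to\infty$, using $L^2\bbP[\zeta^*\ge L]\to0$, and finally $a\to\infty$.
\end{proof}

\subsection{The upper bound}\label{app:upper}

\begin{prop}\label{prop:upper}
Fix $\ell$, $\pi\in\Pi_\ell$, $x\in\R$, $r>0$, $\eta>0$ and scales $\ve_n\to0$. Let $\xi\le1$ be $\F_{\theta_\ell}$-measurable and bounded below by a positive constant, and put $S_t=\E[\xi\,\Gamma^\pi_T/\Gamma^\pi_t|\F_t]$. There are rules on $[0,\theta_\ell]$, with $N^n_\ell$ trades in $(0,\theta_\ell)$, such that $\sup_{t\le\theta_\ell}|\zeta^n_t|$ is bounded in every $L^a$, $a<\infty$, and
$$\limsup_n\E\big[\xi(\zeta^n_{\theta_\ell})^2+r^2\ve_n^2N^n_\ell\big]\le x^2\E[S_0]+2r\,\E\int_0^{\theta_\ell}\sqrt S\,\kappa\,dt+\eta.$$
\end{prop}

\begin{proof}
The process $\Gamma^\pi$ is a positive martingale times the exponential of a bounded process, so $S$ is bounded above and below by positive constants. Also, $S$ is the quotient by $\Gamma^\pi$ of a martingale with moments of all orders. Its martingale part is thus square integrable, by the Burkholder-Davis-Gundy inequality. We have $S_{\theta_\ell}=\xi$ and, by \eqref{eq:SG},
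\begin{equation}\label{eq:J}
dJ=-(2\pi^\top H\Sigma^{-1}\beta+S\pi^\top H\pi)dt.
\end{equation}

\emph{Step 1: the rule.} Fix $j\ge1$ and let $\cB=\{0<t\le\theta_\ell,\ \kappa\ge1/j\}$. Put $F=\sqrt{S_-}\,G$ on $\cB$ and $F=I$ elsewhere, including at negative times. With $h=(F,\pi)$, define
$$\tau_{i+1}=\inf\{t>\tau_i:\bar q_t\le0\}\wedge\theta_\ell.$$
The recursion is explicit, since after $\tau_i$ we have $u_t=(X_{\tau_i}-X_t)/\ve$ and $\zeta_t=\zeta_{\tau_i}+\int_{\tau_i}^tu^\top dY$. After each trade $\bar q$ restarts from $r>0$.

By Lemma \ref{lem:matrix}, the smallest eigenvalue of $F$ is bounded below, and the ratio of its extreme eigenvalues is bounded above, by positive constants independent of $j$. Both bounds are preserved by averaging. Hence $\bar q\ge0$ implies
\begin{equation}\label{eq:growth}
|u|\le C_1(1+|\zeta|),
\end{equation}
with $C_1$ independent of $j$ and $n$. By localization, the Burkholder-Davis-Gundy inequality and Gronwall's lemma, $\sup_i\sup_{t\le\tau_i}|\zeta_t|$ is bounded in every $L^a$, uniformly in $j$ and $n$.

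If $\tau_i<\theta_\ell$ for all $i$, the continuity of $X$ gives $u_{\tau_i-}\to0$. Then $\bar q_{\tau_i-}\to r$, which contradicts $\bar q_{\tau_i-}=0$. So there are almost surely finitely many trades.

\emph{Step 2: two averages.} Let $c=\zeta\pi$ and let $g$ be the value of $\cL(q^2)$ at $h$. By the moment bounds, the local martingales in Lemma \ref{lem:ito} are martingales. The remainders and the boundary terms $\ve^2\Phi$ vanish in the limit. By the Cauchy-Schwarz inequality, $\bar h$ can also be replaced by $h$ in $\E\int\cL\Phi\,dt$, with an error tending to zero.

The process $\bar q^2$ jumps by exactly $r^2$ at each trade. Hence
\begin{equation}\label{eq:av1}
\E\int_0^{\theta_\ell}g\,dt+r^2\ve_n^2\E[N^n_\ell]\to0.
\end{equation}
Next let $\psi$ be a bounded predictable $\R^d$-valued process, and append it to $h$. The polynomial $2\zeta q\,\psi^\top Fu$ vanishes just before a trade, where $\bar q=0$, and just after it, where $u=0$. So it does not jump, and \eqref{eq:cubic} gives
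\begin{equation}\label{eq:av2}
\E\int_0^{\theta_\ell}\zeta\,\psi^\top(\Sigma_Fu-H_Fc)\,dt\to0.
\end{equation}
The factor multiplying $\psi$ is bounded in $L^2(dt\otimes d\bbP)$ uniformly in $n$. By density, \eqref{eq:av2} holds for every predictable $\psi\in L^2(dt\otimes d\bbP)$.

\emph{Step 3: conclusion.} By \eqref{eq:Sz}, \eqref{eq:J} and the moment bounds,
$$\E[\xi\zeta_{\theta_\ell}^2]=x^2\E[S_0]+\E\int_0^{\theta_\ell}\Delta\,dt,\qquad\Delta=2\zeta(\Sigma^{-1}\beta)^\top(\Sigma u-Hc)+S(u^\top\Sigma u-c^\top Hc).$$
Take $\psi=2(\pi+\Sigma^{-1}\beta/S_-)\one_\cB$. By Lemma \ref{lem:id},
$$\Delta=g+2r\sqrt S\,\kappa+\zeta\,\psi^\top(\Sigma_Fu-H_Fc)\qquad\text{a.e.\ on }\cB.$$
On $\cB^c$, \eqref{eq:growth} gives $|\Delta-g|\le C_2(1+|\beta|)(1+\zeta^2)$, with $C_2$ independent of $j$. With \eqref{eq:av1} and \eqref{eq:av2}, we obtain the required inequality with
$$C_3\Big(\E\int_0^{\theta_\ell}(1+|\beta|)^2\one_{\cB^c}\,dt\Big)^{1/2}$$
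in place of $\eta$, where $C_3$ is independent of $j$. This is less than $\eta$ for large $j$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}

\subsubsection*{Part (i)}
By Lemma \ref{lem:P} and Proposition \ref{prop:lower}, every regular sequence satisfies
\begin{equation}\label{eq:lag}
\liminf_n\E\big[(\zeta^n_T)^2+r^2\ve_n^2N^n\big]\ge px^2+2rK,\qquad x\in\R,\ r\ge0.
\end{equation}
If it achieves $(m,v,\nu)$, this gives
$$v\ge2xm-(1-p)x^2+2rK-r^2\nu.$$
It remains to maximize over $x$ and $r$, taking $r=0$ when $\nu=\infty$.

\subsubsection*{Part (ii)}
Choose $x$ with $(1-p)x=m$. If $\nu=\infty$, put $r=0$. Otherwise put $r=K/\nu$ if $K>0$, and $r=1$ if $K=0$. We first show that for each $\eta>0$ there is a regular sequence with
\begin{equation}\label{eq:near}
\limsup_n\E\big[(\zeta^n_T)^2+r^2\ve_n^2N^n\big]\le px^2+2rK+\eta.
\end{equation}
On $[0,\theta_\ell]$ we use Proposition \ref{prop:upper} with $\pi=\pi^\ell$ and $\xi=1$, so that $S=P^\ell$. We rebalance at $\theta_\ell$ and continue as follows.

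\emph{The case $\nu=\infty$.} Given $\delta>0$, rebalance at each later $\theta_i$, and within $(\theta_{i-1},\theta_i]$ whenever $|U|$ reaches $\delta/i$. We call this the \emph{fine continuation}. It makes finitely many trades, and $|U^\top b^Y|\le\delta$ and $U^\top\Sigma U\le\delta^2$ along it. So the supremum of the additional error has $L^2$ norm at most $\delta(T+2\sqrt T)$. Take $\delta=\ve_n^2$. Choose $\ell$ so that $\E[P^\ell_0]$ is close to $p$, and then take the parameter $r$ of Proposition \ref{prop:upper} small. Since $\kappa$ is bounded on $(0,\theta_\ell]$, this gives \eqref{eq:near}.

\emph{The case $\nu<\infty$.} After $\theta_\ell$, rebalance whenever $w(t)|U_t|^2$ reaches $\ve_n^2$. There are finitely many such trades, say $N'$, because $w\le w(0)$. Since $|u|\le w^{-1/2}$,
$$\Big\|\sup_{t\ge\theta_\ell}|\zeta_t-\zeta_{\theta_\ell}|\Big\|_2\le2\Big(\E\int_{\theta_\ell}^T\frac{\tr\Sigma}w\,dt\Big)^{1/2}+\Big\|\int_{\theta_\ell}^T\frac{|b^Y|}{\sqrt w}\,dt\Big\|_2.$$
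The process $w|U|^2$ is nonnegative and drops by $\ve_n^2$ at each trade. It\^o's formula and $dw\le0$ give
$$\ve_n^2\E[N']\le\E\int_{\theta_\ell}^T\big(w\tr A+2\ve_n\sqrt w\,|b^X|\big)dt.$$
Both bounds tend to zero as $\ell\to\infty$, uniformly in $n$. By dominated convergence, $\E[P^\ell_0]\to p$ and $\E\int_0^{\theta_\ell}\sqrt{P^\ell}\kappa\,dt\to K$. Hence \eqref{eq:near} holds for large $\ell$.

\emph{Identification of the moments.} Suppose $\nu<\infty$ and $\eta\le1$. By \eqref{eq:near}, the triples
$$\big(\ve_n^{-1}\E[Z^n_T],\ \ve_n^{-2}\E[(Z^n_T)^2],\ \ve_n^2\E[N^n]\big)$$
eventually lie in a compact set independent of $\eta$. For a cluster point $(m',v',\nu')$, consider
$$\Psi(x',r')=v'-2x'm'+(1-p)x'^2+r'^2\nu'-2r'K.$$
By \eqref{eq:lag}, $\Psi\ge0$ on $\R\times[0,\infty)$. By \eqref{eq:near}, $\Psi(x,r)\le\eta$. For any limit of such cluster points as $\eta\to0$, $\Psi$ thus has its minimum $0$ at the interior point $(x,r)$. The first order conditions give
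$$m'=(1-p)x=m,\qquad\nu'=K/r\le\nu,\qquad v'=(1-p)x^2+rK=v^*(m,\nu).$$
When $\nu=\infty$, the same argument applies without the third coordinate and with $r'=r=0$.

So for each integer $i$ there is a regular sequence achieving $(m,v^*(m,\nu),\nu)$ up to $1/i$. Choose $n_1<n_2<\cdots$ such that its three errors are at most $2/i$ for $n\ge n_i$. Using the $i$-th sequence for $n_i\le n<n_{i+1}$ achieves the triple exactly.\qed

\subsection{Proof of Proposition \ref{prop:complete}}

We record two facts about a complete one-asset market with $D_T\in L^{4/3}$.

\begin{lem}\label{lem:holder}
Let $\sigma$ be a stopping time and let $\xi\in(0,1]$ be $\F_\sigma$-measurable, with $\Xi=D_\sigma^{4/3}\xi^{-1/3}$ integrable. Then $S_t=D_{t\wedge\sigma}^4/\E[\Xi|\F_t]^3$ is a subsolution on $[0,\sigma]$, and $S_\sigma=\xi$.
\end{lem}
\begin{proof}
Jensen's inequality gives $S\le1$. Write $\Gamma^\pi=V^4$ with $V=\cE(\frac13\int\pi dY)$. The local martingale $DV$ is a martingale, because $\sup D\in L^{4/3}$ and $\sup V\in L^4$. On $[0,\sigma]$, $S\Gamma^\pi$ is the convex function $y^4/z^3$ of the two martingales $y=DV$ and $z=\E[\Xi|\F_\cdot]$. Being integrable, it is a submartingale.
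\end{proof}

\begin{lem}\label{lem:repl}
Let $V_T$ be $\F_T$-measurable and bounded above and below by positive constants, and put $V_t=\E[D_TV_T|\F_t]/D_t$. There are $\alpha^i\in\Pi$ such that the processes $V_0\cE(\int\alpha^idY)$ are uniformly bounded and converge to $V$ uniformly in probability.
\end{lem}
\begin{proof}
By martingale representation, $V=V_0\cE(\int\alpha\,dY)$ with $\int_0^T\alpha^2\Sigma\,dt<\infty$. Take $\alpha^i=\alpha\one_{\{|\alpha|\le i\}}\one_{(0,\theta_i]}$, set to zero once $V_0\cE(\int\alpha^idY)$ reaches $2\|V_T\|_\infty$. The convergence follows from dominated convergence for stochastic integrals.
\end{proof}

\noindent Lemma \ref{lem:holder} with $\sigma=T$ and $\xi=1$ gives $P_t\ge D_t^4/\E[D_T^{4/3}|\F_t]^3$. Conversely, let $V_T=(a^{-1}\vee D_T^{1/3})\wedge a$ with $a>1$. By Lemmas \ref{lem:P} and \ref{lem:repl}, $PV^4$ is a submartingale. Hence
$$P_t\le\frac{D_t^4\,\E[V_T^4|\F_t]}{\E[D_TV_T|\F_t]^4}.$$
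Letting $a\to\infty$ gives the reverse inequality.\qed

\subsection{Proof of Theorem \ref{th:all}}

\subsubsection*{Part (a)}
Let $\sigma$ be a stopping time such that $\int_0^\sigma\rho^2dt\le R$ for a constant $R$. Since $|2ZU^\top b^Y|\le2\rho^2Z^2+\frac12U^\top\Sigma U$, the drift of $\exp(2\int\rho^2dt)Z^2$ is at least $\frac12U^\top\Sigma U$. For a square integrable rule, localization then gives $\E\int_0^\sigma U^\top\Sigma U\,dt\le2e^{2R}\E[Z_\sigma^2]$. By the Doob and Cauchy-Schwarz inequalities,
\begin{equation}\label{eq:max}
\E\big[\sup_{t\le\sigma}Z_t^2\big]\le2e^{2R}(8+2R)\,\E[Z_\sigma^2].
\end{equation}
With $\sigma=T$, every sequence achieving a triple is regular, and Theorem \ref{th:main}(i) applies.

\subsubsection*{Part (b)}
It suffices to prove \eqref{eq:lag} for all sequences. Passing to a subsequence, we may assume that $\E[(\zeta^n_T)^2]$ is bounded. The process $Q_t=D_t^2/\E[D_T^2|\F_t]$ is continuous with values in $(0,1]$. For a square integrable rule, $D\zeta$ is a local martingale with integrable supremum, hence a martingale. By the Cauchy-Schwarz inequality,
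$$\E[Q_\sigma\zeta_\sigma^2]\le\E[\zeta_T^2]\qquad\text{for every stopping time }\sigma\le T.$$
For $\ell>1/Q_0$, let $\sigma_\ell=\theta_\ell\wedge\inf\{t:Q_t\le1/\ell\}$. Almost surely $\sigma_\ell=T$ for large $\ell$. We have $\E[\zeta_{\sigma_\ell}^2]\le\ell\,\E[\zeta_T^2]$. By \eqref{eq:max}, Proposition \ref{prop:lower} therefore applies on $[0,\sigma_\ell]$. We use it with the subsolution $S^\ell$ given by Lemma \ref{lem:holder} for $\xi=Q_{\sigma_\ell}$. This is allowed because
$$\Xi_\ell=D_{\sigma_\ell}^{4/3}Q_{\sigma_\ell}^{-1/3}\le\E[D_T^2|\F_{\sigma_\ell}]^{2/3}.$$
So the left side of \eqref{eq:lag} is at least $x^2S^\ell_0+2r\E\int_0^{\sigma_\ell}\sqrt{S^\ell}\kappa\,dt$.

The variables $\Xi_\ell$ are bounded in $L^{3/2}$ and are eventually equal to $D_T^{4/3}$, so they converge in $L^1$. By Proposition \ref{prop:complete}, $S^\ell_t\to P_t$ in probability for each $t$. Fatou's lemma now gives \eqref{eq:lag}.

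\subsubsection*{Part (c)}
The trader will first concentrate his error on a rare event. On that event, $X$ is chosen so that the error almost disappears if he stops trading.

\emph{The market.} Let $T=3$ and let $\chi$ be a standard exponential variable which is a function of $W_2-W_1$. Put
$$dY_t=\rho_tdt+dW_t,\qquad\rho_t=\sqrt{3\chi}\,(t-2)_+.$$
Then $\int_0^3\rho_t^2dt=\chi$. Conditioning on $\F_2$ gives $\E[D_3^a]=\E[e^{a(a-1)\chi/2}]$. So $D$ is a martingale, $D_3\in L^a$ for $1\le a<2$, and $D_3\notin L^2$. By Proposition \ref{prop:complete}, $p>0$, so $v^*(1,\infty)>1$.

\emph{The period $[0,1]$.} Let $X=W$ on $[0,1]$, and let $(E_n)$ be a partition of $\Omega$ into $\F_1$-measurable events of positive probability. Fix $n$ and work with the horizon $1$, where we may take $\theta_\ell=1$ for all $\ell\ge1$. Apply Lemma \ref{lem:repl} to
$$V_1=\delta+(1-\delta)\one_{E_n}/\bbP[E_n]$$
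with $\delta>0$ small. We obtain $\pi\in\Pi$ with $\E[\Gamma^\pi_1\one_{E_n^c}]<1/n$. For small $s>0$, the weight $\xi=\one_{E_n^c}+s\one_{E_n}$ still satisfies $\E[\xi\Gamma^\pi_1]<1/n$. Now use Proposition \ref{prop:upper} with $x=1$ and small $r$ and $\eta$. It provides a scale $\ve_n\le1/n$ and a square integrable rule on $[0,1]$ such that
$$\E\big[(\zeta^n_1)^2\one_{E_n^c}\big]<1/n.$$

\emph{An auxiliary strategy on $[1,3]$.} In this paragraph we use the filtration generated by the increments of $W$ after time $1$. It is independent of $\F_1$, and $D_3$ is measurable for it. Put $D^{(a)}=(a^{-1}\vee D_3)\wedge a$ and $V_3=D^{(a)}/\E[D_3D^{(a)}]$, so that $\E[D_3V_3]=1$. We have $(D^{(a)})^2\le D_3D^{(a)}+1$, and $\E[D_3D^{(a)}]\to\infty$ as $a\to\infty$. Hence $\E[V_3^2]\to0$.

By Lemma \ref{lem:repl}, there are thus bounded predictable processes $\vartheta$ for which $\E[(1+\int_1^3\vartheta\,dY)^2]$ is arbitrarily small. Extend $\vartheta$ by zero before time $1$ and convolve it with a smooth kernel supported in a small interval of $(0,\infty)$. This changes the integral arbitrarily little in $L^2$, because $\E[\chi]<\infty$. So there is a bounded adapted $C^1$ process $\vartheta^n$, vanishing with its derivative at time $1$, such that
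$$\E\big[(\zeta^n_1)^2\big]\ \E\Big[\Big(1+\int_1^3\vartheta^ndY\Big)^2\Big]\le\frac1n.$$

\emph{The strategy $X$ and the rules.} Choose a positive continuous function $f_n$ on $[1,3]$ with $f_n(1)=1$. We take $\int_1^3f_n^2dt$ so small that
$$I_n=\ve_n^{-1}\int_1^3\Big(\int_1^tf_n\,dW\Big)dY_t$$
satisfies $\E[I_n^2]\le1/n$. On $E_n$, define
$$X_t=W_1-\ve_n\zeta^n_1\vartheta^n_t+\int_1^tf_n\,dW,\qquad1\le t\le3.$$
As the $E_n$ form a partition, this defines a single process $X$. Its coefficients are continuous and its volatility is positive.

The $n$-th rule rebalances at time $1$. On $E_n$ it never trades again, so that
$$\zeta^n_3=\zeta^n_1\Big(1+\int_1^3\vartheta^ndY\Big)-I_n\qquad\text{on }E_n.$$
On $E_n^c$ it follows the fine continuation of Appendix \ref{app:main} with $\delta=\ve_n^2$. Each rule is square integrable, and $\zeta^n_3\to0$ in $L^2$. This means that $Z^n_3/\ve_n\to1$ in $L^2$, so the sequence achieves $(1,1,\infty)$.\qed

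\section{Backward equations and supermartingales}

We state the two results quoted in the proof of Lemma \ref{lem:P}. For the first, see \cite[Section 5]{EPQ}, and \cite{PPS} for a general theory under the usual conditions. The second is Meyer's theorem \cite[Theorem VI.18]{DM}.

\begin{theo}\label{th:bsde}
Let $\tilde W$ be a $d$-dimensional $\mathbb F$-Brownian motion. Let $f(t,y,z)$ be predictable and uniformly Lipschitz in $(y,z)\in\R\times\R^d$, with $f(t,0,0)=0$. Then there are a c\`adl\`ag adapted process $S$ with $\E[\sup S^2]<\infty$, a predictable $z\in L^2(dt\otimes d\bbP)$, and a square integrable martingale $M^\perp$ orthogonal to $\tilde W$, such that
$$S_t=1+\int_t^Tf(s,S_s,z_s)ds-\int_t^Tz_s^\top d\tilde W_s-(M^\perp_T-M^\perp_t).$$
\end{theo}

\begin{theo}\label{th:meyer}
The pointwise limit of a nondecreasing sequence of c\`adl\`ag supermartingales with values in $[0,1]$ is almost surely c\`adl\`ag.
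\end{theo}

\end{document}
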